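\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{d_\star}
\DeclareMathOperator{\tr}{tr}

\title{The exact threshold for support vector proliferation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In high dimensions, every one of $n$ training examples can be a support vector of the hard-margin support vector machine (SVM), which then equals the least norm interpolation of the labels. The exact location of this transition has been known only for isotropic Gaussian features. We find the asymptotic law of the number of non-support vectors for anisotropic, non-Gaussian features, with labels that may depend on the features. We use it to (1) replace the sufficient condition of Hsu, Muthukumar and Xu by a weaker one whose constants are optimal for Gaussian features, (2) show that for fixed labels and every covariance spectrum the transition occurs when an explicit effective dimension crosses $2n\log n$, and (3) prove that the transition is universal and has width of order $n$, answering two questions of Ardeshir, Sanford and Hsu.
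\end{abstract}

\section{Introduction}

Given linearly separable examples $(x_1,y_1),\dots,(x_n,y_n)\in\R^d\times\{-1,+1\}$, the homogeneous hard-margin SVM~\cite{CV} solves
\begin{equation}\label{eq:primal}
\min_{w\in\R^d}\ \tfrac12\|w\|^2\qquad\text{subject to}\quad y_ix_i^\top w\ge1\quad\text{for all } i .
\end{equation}
Its solution is a non-negative combination of the vectors $y_ix_i$. The examples that receive positive weight are the support vectors, and classical theory guarantees small test error when there are few of them~\cite{GHS}.

Overparameterized problems can behave in the opposite way. Muthukumar et al.~\cite{MNS} found that all examples may be support vectors, which makes results on least norm interpolation available for the SVM. Hsu, Muthukumar and Xu~\cite{HMX} proved that this \emph{proliferation} occurs with high probability for independent sub-Gaussian features and general labels once $d_\infty\gg n\log n$. Here $\lambda$ is the spectrum of the covariance, and
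\[
d_2:=\|\lambda\|_1^2/\|\lambda\|_2^2,\qquad d_\infty:=\|\lambda\|_1/\|\lambda\|_\infty .
\]
Ardeshir, Sanford and Hsu~\cite{ASH} placed the threshold at $d\sim2n\log n$ for isotropic Gaussian features. For anisotropic features, the known necessary conditions and sufficient conditions do not meet.

In this paper, we compute the limiting probability of proliferation. We show that the $n$ leave-one-out margins exceed a given level, asymptotically, like $n$ independent variables with explicit distributions. For Gaussian features, it follows that the boundary for proliferation under \emph{every} label model is
\[
\frac{n}{d_2}+\frac2\pi\Big(\frac{n}{d_\infty}\Big)^2=\frac1{2\log n}.
\]
So the correct scale for $d_\infty$ is $n\sqrt{\log n}$. For fixed labels, neither $d_2$ nor $d_\infty$ needs to be large. A third effective dimension $\ds\ge d_2$ decides the matter for every spectrum: the probability of proliferation is $\exp(-n\Phi(-\sqrt{\ds/n-1}))+o(1)$.

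\subsection*{Related work}

The closest work is~\cite{HMX} and~\cite{ASH}. The latter, working with fixed labels, shows that proliferation fails for sub-Gaussian features if $d_2\le cn\log n$, $d_\infty\ge Cn$ and $d_\infty^2\ge Cnd_2$. In the isotropic Gaussian case it bounds the width of the transition by $O(n\sqrt{\log n})$, and asks whether this is sharp. It also conjectures, with experimental support, that the transition does not depend on the feature distribution. We prove this for centered independent features with bounded moments of all orders, and show that the width is $\Theta(n)$.

Sufficient conditions are also known for mixture models~\cite{WT,CGB} and multiclass problems~\cite{WMT}. Kaushik et al.~\cite{KMDM} treat kernel features. They show that proliferation can occur with $d_\infty\ll n$ when the regression function lies in the leading eigenspace. Our feature model does not include their bounded orthonormal systems.

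The parameters in our limit law are familiar from ridgeless regression. The effective regularization $\kappa$ and the variance $\sigma^2$ below appear in the risk formulas of~\cite{HMRT,CM}, which refine the bounds of~\cite{BLLT}. Han and Xu~\cite{HX} describe the distribution of the interpolator when $d\asymp n$. Proliferation takes place outside that regime, and it depends on events of probability about $1/n$, which have to be estimated with small \emph{relative} error.

Our proofs borrow several tools. These are leave-one-out identities from random matrix theory~\cite{BS}, the small-ball method~\cite{KM}, and Gaussian interpolation combined with Stein's method, as in~\cite{CCK} (see~\cite{CFS} for relative error bounds by Stein's method). The converse for small $\ds$ uses an exchangeability argument from the theory of random convex programs~\cite{GW,GC}, and a block decomposition due to Montgomery-Smith~\cite{MS}.

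\section{Setting}

\subsection{SVM optimization problem}

Let $G$ be the signed Gram matrix, $G_{il}:=y_iy_lx_i^\top x_l$. The dual of~\eqref{eq:primal} is
\begin{equation}\label{eq:dual}
\max_{\alpha\in\R^n}\ \one^\top\alpha-\tfrac12\alpha^\top G\alpha\qquad\text{subject to}\quad\alpha_i\ge0\quad\text{for all }i .
\end{equation}
If $G$ is non-singular, the maximizer is unique, and we let $N$ be the number of its zero entries. Thus $N$ counts the non-support vectors, and proliferation is the event $N=0$. If $G$ is singular, we set $N=\infty$. In that case either the data are not separable, or moving along $\ker G$ produces a maximizer with a zero entry.

\subsection{Data model}

Throughout, $d>n$ and the pairs $(x_i,y_i)$ are independent. They need not be identically distributed.

\paragraph{Feature model.}
We have $x_i=\Lambda^{1/2}z_i$, where $\Lambda=\operatorname{diag}(\lambda)$ has positive diagonal entries, $\E z_i=0$ and $\E z_iz_i^\top=I$. We consider two assumptions.
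\begin{enumerate}
\item \emph{Concentrated features:} there are constants $\nu_p$ such that, for all $p\ge2$, all $i$, and all $F\in\R^{d\times d}$,
\begin{equation}\label{eq:Q}
\big(\E|z_i^\top Fz_i-\tr F|^p\big)^{1/p}\le\nu_p\|F\|_{\mathrm F}.
\end{equation}
\item \emph{Sub-Gaussian features:} the entries $z_{i,j}$ are independent, and $\E e^{tz_{i,j}}\le e^{vt^2/2}$ for all $t\in\R$.
\end{enumerate}

\paragraph{Label model.}
The conditional law of $y_i$ given $x_i$ is arbitrary. We say that the labels are \emph{fixed} if they are non-random.

\paragraph{Remarks.}
Sub-Gaussian features with this label model form the setting of~\cite[Theorem 1]{HMX}. Condition~\eqref{eq:Q} holds whenever the entries are independent with bounded moments of every order~\cite[Lemma B.26]{BS}. It therefore covers sub-Gaussian features, and heavier tails such as the Laplace distribution. It also holds for vectors with the convex concentration property~\cite{Ada}, whose coordinates may be dependent.

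\subsection{Additional notation}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\Phi$ for the standard Gaussian distribution function. Limits are taken as $n\to\infty$. Constants and error terms may depend on $(\nu_p)$ or $v$, and on parameters declared fixed. They are uniform in $d$, $\lambda$ and the label model.

\section{Main results}

Let $\kappa>0$ be the unique number for which $s_j:=\lambda_j/(\lambda_j+\kappa)$ satisfies $\sum_js_j=n$. Put $S:=\operatorname{diag}(s)$, and define the effective dimension
\[
\ds:=\frac{\|s\|_1^2}{\|s\|_2^2}=\frac{n^2}{\tr S^2}>n .
\]
In the isotropic case $\ds=d$. In general, as shown in Section~\ref{sec:cor},
\begin{equation}\label{eq:dims}
\ds\ge d_2\ge d_\infty\qquad\text{and}\qquad\|S\|\le n/d_\infty .
\end{equation}
To describe the labels, define
\[
m_i:=\E[y_iz_i],\quad m:=\frac1n\sum_im_i,\quad\theta:=Sm,\quad\rho:=1-2m^\top\theta+\|\theta\|^2,\quad\sigma^2:=\frac{\rho\,n}{\ds-n}.
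\]
Since $|b^\top m_i|\le\E|b^\top z_i|$ for all $b$, we have $\|m\|\le1$, and $\|m\|^2\le2/\pi$ for Gaussian features. Also $\rho=1-\|m\|^2+\|(I-S)m\|^2\in(0,1]$. For fixed labels, $m=\theta=0$ and $\rho=1$.

Let $g_1,\dots,g_n$ be independent standard Gaussians, independent of the data. We compare $N$ with the following sum of \emph{independent} indicators:
\[
\tilde N(t):=\#\{i:\ y_iz_i^\top\theta+\sigma g_i\ge t\},\qquad\mu(t):=\E\tilde N(t).
\]

\begin{theorem}\label{thm:main}
There is a constant $C_0$, depending only on $\nu_2$, with the following property. Assume concentrated features, any label model, and $\ds\ge C_0n$. Let $\delta:=n^{-1/10}$. Then, for every fixed integer $k\ge0$,
\[
\Pr\big(\tilde N(1-\delta)\le k\big)-o(1)\ \le\ \Pr(N\le k)\ \le\ \Pr\big(\tilde N(1+\delta)\le k\big)+o(1).
\]
Moreover, $\Pr(N\ge1)\le(1+o(1))\,\mu(1-\delta)+O(n^{-D})$ for every fixed $D$.
\end{theorem}

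In particular, $\Pr(N=0)\to1$ if $\mu(1-\delta)\to0$, and $\Pr(N=0)\to0$ if $\mu(1+\delta)\to\infty$.

\subsection{Sufficient conditions}

\begin{corollary}\label{cor:suff}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] For sub-Gaussian features and any label model, $\Pr(N=0)\ge1-O(n^{-\eps})$ if
\[
\frac n{\ds}+v\|\theta\|^2\le\frac{1-\eps}{2\log n},\qquad\text{and in particular if}\qquad\frac n{d_2}+v\|m\|^2\frac{n^2}{d_\infty^2}\le\frac{1-\eps}{2\log n}.
\]
\item[(b)] Let the $z_i$ be standard Gaussian, and put $\Delta:=2\log n\cdot\big(\frac n{d_2}+\frac2\pi\frac{n^2}{d_\infty^2}\big)$. If $\Delta\le1-\eps$, then $\Pr(N=0)\to1$ for every label model. If $\Delta\ge1+\eps$, then $\Pr(N=0)\to0$ for some label model.
\end{enumerate}
\end{corollary}

Theorem 1 of~\cite{HMX} requires $d_\infty\gg n\log n$, which entails $d_2\gg n\log n$. Part (a) requires only $d_2\ge(2+\eps)n\log n$ and $d_\infty/(n\sqrt{\log n})\to\infty$. Part (b) shows that neither scale can be lowered. Appendix~\ref{app:nonasymp} gives a non-asymptotic bound with exponential tails and unspecified constants.

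\subsection{Converse and critical window}

For fixed labels, we can remove the restriction on $\ds$.

\begin{theorem}\label{thm:fixed}
Let the labels be fixed. Assume either (i) concentrated features with $\ds\ge C_0n$, or (ii) sub-Gaussian features with $z_1,\dots,z_n$ identically distributed and $\lambda$ arbitrary. Then
\[
\Pr(N=0)=\exp\Big(-n\,\Phi\big(-\sqrt{\ds/n-1}\big)\Big)+o(1).
\]
\end{theorem}

The threshold is thus $\ds\sim2n\log n$. For example, suppose that $k<n$ eigenvalues equal $\lambda_1$ and the others equal $1$. As $\lambda_1\to\infty$, both $d_2$ and $d_\infty$ tend to $k$, whereas $n/\ds$ tends to $k/n+(n-k)^2/(n(d-k))$. So proliferation is compatible with $d_2$ and $d_\infty$ being bounded.

Letting the labels depend on the features does not lower the threshold, provided that $\rho$ is not too small.

\begin{corollary}\label{cor:conv}
Fix $\eps>0$. Assume concentrated features, any label model with $\rho\ge n^{-1/10}$, and $C_0n\le\ds\le(2-\eps)n\log n$. Then $\Pr(N=0)\to0$.
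\end{corollary}

The condition on $\rho$ is automatic for large $n$ if the features are Gaussian or if $d_\infty\ge2n$, because $\rho\ge\max\{1-\|m\|^2,(1-\|S\|)^2\}$. Our last result resolves the transition itself.

\begin{corollary}\label{cor:window}
Assume either concentrated features with fixed labels, or isotropic sub-Gaussian features with any label model. Fix $x\in\R$, and suppose that
\[
\ds/n=2\log n-\log\log n-\log(4\pi)+1+2x+o(1).
\]
Put $\omega:=\frac1n\sum_i\E\exp(y_iz_i^\top m-\|m\|^2)$. Then, for every fixed $k\ge0$,
\[
\Pr(N=k)=\exp(-\omega e^{-x})\,(\omega e^{-x})^k/k!+o(1).
\]
\end{corollary}

For fixed labels $\omega=1$, so the limit is the same for all feature distributions. In the second case $1\le\omega\le2e^{v/2}$, so the labels shift the window by only $O(n)$.

\subsection{Deterministic equivalences}

Put $a_i:=y_iz_i$. For $B\subseteq[n]$, let $A_B$ be the matrix with rows $a_i^\top$, $i\in B$, and write $A=A_{[n]}$. Let $P_B$ be the orthogonal projector onto $\ker(A_B\Lambda^{1/2})$, and define
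\[
G_B:=A_B\Lambda A_B^\top,\qquad M_B:=\Lambda^{1/2}P_B\Lambda^{1/2},\qquad u_B:=\Lambda A_B^\top G_B^{-1}\one ,
\]
with $u_B:=0$ if $G_B$ is singular. Then $\Lambda^{-1/2}u_B$ is the least norm interpolation of the examples in $B$, and $L_i:=a_i^\top u_{[n]\setminus i}$ is the $i$th leave-one-out margin. When $B$ is understood, we write $M=M_B$, $u=u_B$, and, for $i\in B$,
\[
M^{(i)}:=M_{B\setminus i},\qquad u^{(i)}:=u_{B\setminus i},\qquad q_i:=a_i^\top M^{(i)}a_i,\qquad\xi_i:=1-a_i^\top u^{(i)}.
\]

\begin{lemma}\label{lem:det}
$G_B$ is non-singular if and only if $q_i>0$ for all $i\in B$. In that case, with $\alpha:=G_B^{-1}\one$,
\begin{gather}
\alpha_i=\xi_i/q_i,\qquad u=u^{(i)}+\alpha_iM^{(i)}a_i,\qquad M=M^{(i)}-M^{(i)}a_ia_i^\top M^{(i)}/q_i,\label{eq:update}\\
M\Lambda^{-1}+\sum_{i\in B}M^{(i)}a_ia_i^\top/q_i=I,\qquad u=Su+\kappa SA_B^\top\alpha .\label{eq:identities}
\end{gather}
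\end{lemma}

Taking $B=[n]$ recovers the criterion of~\cite[Lemma 1]{HMX}: for non-singular $G$, we have $N=0$ if and only if $L_i<1$ for all $i$.

\subsection{Implications for generalization}

Lemma~\ref{lem:equiv} below shows that $\|u_{[n]}-\theta\|^2$ concentrates at $\sigma^2$. So $\sigma^2$ is the variance term in the prediction risk of the interpolator. Benign overfitting asks that this term vanish. For fixed labels, proliferation asks, to first order, that it be below $1/(2\log n)$.

Consider the bi-level Gaussian ensemble of~\cite{MNS}, with $d=n^p$, $p>1$, $0<r<1$ and $0<q<p-r$. It has $n^r$ eigenvalues equal to $n^{p-q-r}$, and the rest are equal and of order one. Here $n/\ds=O(n^{r-1}+n^{1-p})$ and $\|S\|\asymp\min\{1,n^{1-q-r}\}$. When the label is the sign of a leading coordinate, \cite{HMX} used proliferation to analyze the test error of the SVM for $q>1-r$. For $q\le1-r$ we have $\|\theta\|\asymp1$, and Theorem~\ref{thm:main} shows that proliferation fails. Their range is therefore exactly the range in which this approach applies. With fixed labels, in contrast, proliferation holds for every $q$.

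We leave open the case of feature-dependent labels with $\ds<C_0n$, and the Haar features of~\cite{HMX}, whose rows are dependent.

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:det}}

Let $b_i:=\Lambda^{1/2}a_i$. Then $q_i=\|P_{B\setminus i}b_i\|^2$ is the squared distance from $b_i$ to the span of the other $b_l$, $l\in B$. This gives the first claim.

The vectors $f_i:=P_{B\setminus i}b_i/q_i$ lie in the span of the $b_l$. They satisfy $f_i^\top b_l=1_{\{i=l\}}$ and $\|f_i\|^2=1/q_i$. Hence $P_B=P_{B\setminus i}-q_if_if_i^\top$ and $I-P_B=\sum_if_ib_i^\top$, which give the two identities for $M$.

Next, $w:=\sum_l\alpha_lb_l$ is the unique vector in the span with $b_l^\top w=1$ for all $l\in B$. So $w=w^{(i)}+\xi_if_i$, where $w^{(i)}$ is its analogue for $B\setminus i$. Since $f_i\perp w^{(i)}$, we get $\alpha_i=f_i^\top w=\xi_i/q_i$, and the update for $u=\Lambda^{1/2}w$ follows. The last identity holds because $I-S=\kappa S\Lambda^{-1}$. \qed

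\subsection{Proof of Theorem~\ref{thm:main}}

Rescaling $\lambda$ does not change $N$, so assume $\kappa=1$. Put $V:=n/\ds\le1/C_0$, where $C_0\ge4$. Then
\[
\|S\|\le1,\qquad\tr S=n,\qquad\|S\|_{\mathrm F}^2=nV,\qquad\Lambda(I-S)=S .
\]
The $a_i$ are independent and satisfy~\eqref{eq:Q}, with $\E a_i=m_i$ and $\E a_ia_i^\top=I$. We write $\E_i$ for expectation over $a_i$ alone.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-D})$ for every fixed $D$. Following~\cite{EKY}, we write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\eps Y$ w.o.p.\ for every fixed $\eps>0$. The set $B$ ranges over subsets of $[n]$ for which $n-|B|$ is bounded by an arbitrary fixed integer. There are polynomially many such sets, so our estimates hold for all $B$ and $i$ simultaneously.

We use two rules repeatedly. First, if $b$ and $F$ are independent of $a_i$, then~\eqref{eq:Q} and Markov's inequality give
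\begin{equation}\label{eq:rule1}
b^\top a_i\prec\|b\|,\qquad\|Fa_i\|\prec\|F\|_{\mathrm F},\qquad a_i^\top Fa_i-\tr F\prec\|F\|_{\mathrm F}.
\end{equation}
Hence $a_l^\top Fa_i\prec\|F\|_{\mathrm F}$ if $l\ne i$ and $F$ is independent of $(a_i,a_l)$. Second, by Cauchy--Schwarz,
\begin{equation}\label{eq:rule2}
X\prec Y\ \text{ and }\ \E X^2\le n^{O(1)}\qquad\Longrightarrow\qquad\E|X|\le n^\eps\,\E Y+O(n^{-D}).
\end{equation}

The first lemma gives rough bounds, with no restriction on the largest eigenvalues.

\begin{lemma}\label{lem:apriori}
If $C_0$ is large enough, then:
\begin{enumerate}
\item[(a)] $\|AS^{1/2}\|^2\prec n$.
\item[(b)] $\|M\|\prec1$, $\|M\|_{\mathrm F}^2\prec n$, and $\tr M\ge\tr((I-S)M)\ge n/2$.
\item[(c)] W.o.p., $q_i\ge n/3$ for all $i\in B$, so $G_B$ is non-singular. Moreover $\|u\|\prec1$, $\xi_i\prec1$, $\alpha_i\prec1/n$ and $\|u-u^{(i)}\|\prec n^{-1/2}$.
\end{enumerate}
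\end{lemma}

\begin{proof}
(a) Let $\Sigma\succeq0$, let $b\neq0$ be a vector, and let $p\ge2$ be an integer. The difference $\tr(\Sigma+bb^\top)^p-\tr\Sigma^p$ expands into fewer than $2^p$ products $\prod_{j=1}^kb^\top\Sigma^{e_j}b$, where $k\ge1$ and $\sum_je_j=p-k$. Define $\beta\ge0$ by $b^\top\Sigma^{p-1}b=\|b\|^2\beta^{p-1}$. By Jensen's inequality, $b^\top\Sigma^eb\le\|b\|^2\beta^e$ for $0\le e\le p-1$. So each product is at most
\[
\|b\|^{2k}\beta^{p-k}\le b^\top\Sigma^{p-1}b+\|b\|^{2p}.
\]
Apply this successively to $b_i=S^{1/2}a_i$, which satisfy $\E b_ib_i^\top\preceq I$ and $\E\|b_i\|^{2p}=O(n^p)$. For $\Sigma_n:=\sum_ib_ib_i^\top$ we obtain
\[
\E\tr\Sigma_n^p\le2^pn\big(\E\tr\Sigma_n^{p-1}+O(n^p)\big).
\]
Since $\E\tr\Sigma_n=n^2$, induction gives $\E\tr\Sigma_n^p=O(n^{p+1})$ for every fixed $p$. Markov's inequality proves (a).

(b) Let $H:=\{j:\lambda_j>1\}$. Then $|H|\le4nV$, and $\lambda_j\le2s_j$ for $j\notin H$. For a unit vector $h$, the Paley--Zygmund inequality gives
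\[
\Pr(|a_i^\top h|\ge1/2)\ge p_0:=\frac{9}{16(1+\nu_2^2)}.
\]
The sets $\{a\in\R^H:|a^\top h|\ge1/2\}$ form a class of VC dimension $O(|H|+1)$. Take $C_0$ large in terms of $p_0$ and apply Lemma~\ref{lem:vc}. W.o.p., every unit vector $h$ supported on $H$ has $|a_i^\top h|\ge1/2$ for at least $p_0n/2$ indices $i\in B$, and so $\|A_Bh\|^2\ge p_0n/8$.

Split an arbitrary $h\in\R^d$ as $h'+h''$, supported on $H$ and on its complement. Then $\|h''\|^2\le h^\top\Lambda^{-1}h$ and $\|A_Bh''\|^2\le2\|AS^{1/2}\|^2\,h^\top\Lambda^{-1}h$. Also $\|A_Bh'\|\le\|A_Bh\|+\|A_Bh''\|$. By (a), there is therefore a random $\gamma\prec1$ such that, w.o.p.,
\begin{equation}\label{eq:coercive}
\|h\|^2\le\gamma\big(h^\top\Lambda^{-1}h+\|A_Bh\|^2/n\big)\qquad\text{for all }h\in\R^d .
\end{equation}
Taking $h$ in the range of $\Lambda^{1/2}P_B$ gives $\|M\|\le\gamma$. Since $M\preceq\Lambda$, we get $\tr M\le\gamma|H|+2n\prec n$. Hence $\|M\|_{\mathrm F}^2\le\|M\|\tr M\prec n$. Finally, $I-P_B$ has rank at most $n$, so
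\[
\tr((I-S)M)=\tr(P_BS)\ge n-\sqrt n\,\|S\|_{\mathrm F}=n(1-\sqrt V)\ge n/2 .
\]

(c) By (b) and~\eqref{eq:rule1}, $q_i=\tr M^{(i)}+O_\prec(\sqrt n)\ge n/3$ w.o.p. Also $\xi_i\prec1+\|u^{(i)}\|$ and $\|M^{(i)}a_i\|\prec\sqrt n$. So~\eqref{eq:update} gives $\|u-u^{(i)}\|\prec n^{-1/2}(1+\|u^{(i)}\|)$, and thus $1+\|u^{(i)}\|\le2(1+\|u\|)$ w.o.p. It follows that
\[
u^\top\Lambda^{-1}u=\sum_{i\in B}\alpha_i\prec1+\|u\|.
\]
Now~\eqref{eq:coercive} with $h=u$ and $A_Bu=\one$ yields $\|u\|^2\prec1+\|u\|$, that is, $\|u\|\prec1$. The other bounds follow.
\end{proof}

From now on, we replace $M_B$ and $u_B$ by zero unless $G_B$ is non-singular, $\|M_B\|_{\mathrm F}\le n$ and $\|u_B\|\le n$. The new variables still depend only on $(a_i)_{i\in B}$, and they equal the old ones w.o.p. So Lemmas~\ref{lem:det} and~\ref{lem:apriori} remain valid w.o.p. We take expectations only of expressions that do not involve $1/q_i$ or $\alpha_i$. These now have polynomially bounded moments, so~\eqref{eq:rule2} applies to them.

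The next lemma writes $u-\theta$, up to a small error, as an average of conditionally centered vectors. Define
\[
\zeta_i:=\xi_ia_i-(m_i-u^{(i)}),\qquad\text{so that}\qquad\E_i\zeta_i=0 .
\]

\begin{lemma}\label{lem:equiv}
\begin{enumerate}
\item[(a)] $q_i=n+O_\prec(\sqrt n)$ and $\tr(SM)=nV+O_\prec(\sqrt n)$.
\item[(b)] $u=\theta+\frac1n\sum_{i\in B}S\zeta_i+e$, where $\|e\|\prec n^{-1/2}$.
\item[(c)] $b^\top(u-\theta)\prec n^{-1/2}$ for deterministic $b$ with $\|b\|\le1$, and $\|u\|^2=\|\theta\|^2+\sigma^2+O_\prec(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F\in\{I,S,S^2\}$ and $\tau:=\tr M/n$, so $\tau\ge1/2$ w.o.p. By~\eqref{eq:update}, $|\tr(FM^{(i)})-\tr(FM)|\le\|M^{(i)}\|\prec1$. Hence $a_i^\top FM^{(i)}a_i=\tr(FM)+O_\prec(\sqrt n)$, and in particular $q_i=n\tau+O_\prec(\sqrt n)$. Multiply the first identity in~\eqref{eq:identities} by $F$ and take the trace:
\begin{equation}\label{eq:trace}
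\tr(\Lambda^{-1}FM)+\tr(FM)/\tau=\tr F+O_\prec(\sqrt n).
\end{equation}
For $F=S$, use $\Lambda^{-1}S=I-S$ and $\tr(SM)=n\tau-\tr((I-S)M)$. Then~\eqref{eq:trace} reads
\[
(1-1/\tau)\tr((I-S)M)\prec\sqrt n .
\]
By Lemma~\ref{lem:apriori}(b), $\tau=1+O_\prec(n^{-1/2})$. For $F=S^2$ we have $\Lambda^{-1}F=S-S^2$, and~\eqref{eq:trace} now gives the claim about $\tr(SM)$.

(b) By (a), $\alpha_i-\xi_i/n\prec n^{-3/2}$. So Lemma~\ref{lem:apriori}(a) gives $\|SA_B^\top(\alpha-\xi/n)\|\prec n^{-1/2}$. By~\eqref{eq:identities}, up to an error of norm $O_\prec(n^{-1/2})$,
\[
u=Su+\frac1n\sum_{i\in B}S\xi_ia_i=Su+\frac1n\sum_{i\in B}S\big(\zeta_i+m_i-u^{(i)}\big).
\]
Up to the same error, $\frac1n\sum_{i\in B}Sm_i=\theta$ and $\frac1n\sum_{i\in B}Su^{(i)}=Su$.

(c) Let $X$ be $b^\top u$ or $\|u\|^2$, and let $X^{(i)}$ be the same function of $u^{(i)}$. By~\eqref{eq:update} and~\eqref{eq:rule1}, $X-X^{(i)}\prec1/n$. Since $X^{(i)}$ does not depend on $a_i$, the $i$th Doob martingale difference of $X$ has $L^p$ norm at most $2\|X-X^{(i)}\|_{L^p}=O(n^{-1+\eps})$. Burkholder's inequality gives $X-\E X\prec n^{-1/2}$.

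It remains to compute the means, which we do up to $O(n^{-1/2+\eps})$. Part (b) gives $\E\,b^\top u=b^\top\theta$ to this accuracy. Next, by~\eqref{eq:update} and (a),
\[
u^\top S\zeta_i=u^{(i)\top}S\zeta_i+\alpha_ia_i^\top M^{(i)}S\big(\xi_ia_i-m_i+u^{(i)}\big)=u^{(i)\top}S\zeta_i+V\xi_i^2+O_\prec(n^{-1/2}).
\]
The first term on the right has mean zero, and
\begin{equation}\label{eq:xi}
\E_i\xi_i^2=1-2m_i^\top u^{(i)}+\|u^{(i)}\|^2 .
\end{equation}
Take the inner product of (b) with $u$, and then take expectations:
\[
\E\|u\|^2=\|\theta\|^2+V\big(1-2m^\top\theta+\E\|u\|^2\big)+O(n^{-1/2+\eps}).
\]
Solving gives $\E\|u\|^2=\|\theta\|^2+\rho V/(1-V)+O(n^{-1/2+\eps})$, and $\rho V/(1-V)=\sigma^2$.
\end{proof}

We also record a stability property. If $l\notin B$, then $u_{[n]\setminus l}-u_B$ is independent of $a_l$, and it has norm $O_\prec(n^{-1/2})$ by Lemma~\ref{lem:apriori}(c). Hence
\begin{equation}\label{eq:stable}
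L_l-a_l^\top u_B\prec n^{-1/2}\qquad(l\notin B).
\end{equation}

The following comparison is the main step. The Gaussian term in it comes from the randomness of the \emph{other} examples, which is why the label $y_l$ can depend on $z_l$ arbitrarily. Let $\psi(x):=1/(1+e^{-x})$ and $\eta:=n^{-1/8}$.

\begin{lemma}\label{lem:compare}
Fix $r$ and $D$. Uniformly over $t\in\R$ and $R\subseteq[n]$ with $|R|=r$,
\[
\E\prod_{l\in R}\psi\Big(\frac{L_l-t}\eta\Big)=\big(1+O(n^{-1/9})\big)\prod_{l\in R}\E\,\psi\Big(\frac{a_l^\top\theta+\sigma g_l-t}\eta\Big)+O(n^{-D}).
\]
\end{lemma}

\begin{proof}
Let $B:=[n]\setminus R$ and $f(x):=\prod_{l\in R}\psi((x_l-t)/\eta)$. The first three derivatives of $\psi$ are bounded in absolute value by $\psi$. So every partial derivative of $f$ of order $k\le3$ is at most $\eta^{-k}f$ in absolute value, and
\begin{equation}\label{eq:loglip}
f(x+h)\le e^{\|h\|_1/\eta}f(x).
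\end{equation}
For $l\in R$ and $\phi\in[0,\pi/2]$, set
\[
W_l:=a_l^\top(u-\theta),\qquad X_l:=a_l^\top\theta+W_l\sin\phi+\sigma g_l\cos\phi,\qquad\Psi(\phi):=\E f(X).
\]
Then $\Psi(0)$ is the product on the right side of the lemma. By~\eqref{eq:stable} and~\eqref{eq:loglip}, the left side is $(1+O(n^{-1/9}))\Psi(\pi/2)+O(n^{-D})$. Gaussian integration by parts gives
\begin{equation}\label{eq:deriv}
\Psi'(\phi)=\cos\phi\sum_{l\in R}\Big(\E[W_l\,\partial_lf(X)]-\sigma^2\sin\phi\ \E\,\partial_{ll}f(X)\Big).
\end{equation}

Write $Y\approx Y'$ if $Y-Y'\prec\eta^{-3}n^{-1/2}f(X)$. Since $\eta^{-3}n^{-1/2}=n^{-1/8}$, rule~\eqref{eq:rule2} then shows that $|\E Y-\E Y'|\le n^{-1/9}\Psi(\phi)+O(n^{-D})$. We show that each summand in~\eqref{eq:deriv} is of this order.

\emph{Step 1: expansion.} The error $e$ in Lemma~\ref{lem:equiv}(b) is independent of $a_l$, so $a_l^\top e\prec n^{-1/2}$. Thus
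\begin{equation}\label{eq:step1}
W_l\,\partial_lf(X)\approx\frac1n\sum_{i\in B}a_l^\top S\zeta_i\ \partial_lf(X).
\end{equation}
For $i\in B$, let $X^{(i)}$ be $X$ with $u$ replaced by $u^{(i)}$. It is independent of $a_i$. For $j\in R$, we have $a_i^\top M^{(i)}a_j\prec\sqrt n$ and $\alpha_i-\xi_i/n\prec n^{-3/2}$, so
\[
X_j-X_j^{(i)}=\sin\phi\ \frac{\xi_i}n\,a_i^\top M^{(i)}a_j+O_\prec(n^{-1})\prec n^{-1/2}.
\]
By~\eqref{eq:loglip}, w.o.p.\ $f\le2f(X)$ on the segment from $X^{(i)}$ to $X$. Taylor's theorem gives
\[
\partial_lf(X)=\partial_lf(X^{(i)})+\sin\phi\sum_{j\in R}\partial_{jl}f(X^{(i)})\,\frac{\xi_i}n\,a_i^\top M^{(i)}a_j+O_\prec\big(\eta^{-3}n^{-1}f(X)\big).
\]
Multiply by $a_l^\top S\zeta_i=\xi_ia_l^\top Sa_i+O_\prec(1)$, which is $O_\prec(\sqrt n)$. This yields
\begin{equation}\label{eq:step2}
a_l^\top S\zeta_i\ \partial_lf(X)\approx a_l^\top S\zeta_i\ \partial_lf(X^{(i)})+\sin\phi\sum_{j\in R}\partial_{jl}f(X^{(i)})\,\frac{\xi_i^2}n\,a_l^\top Sa_i\,a_i^\top M^{(i)}a_j .
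\end{equation}

\emph{Step 2: averaging over $a_i$.} Apply $\E_i$ to the right side of~\eqref{eq:step2}. The first term vanishes. The second becomes
\begin{equation}\label{eq:step3}
\sin\phi\sum_{j\in R}\partial_{jl}f(X^{(i)})\,\frac1n\,a_l^\top S\Gamma_iM^{(i)}a_j,\qquad\text{where }\Gamma_i:=\E_i[\xi_i^2a_ia_i^\top].
\end{equation}
By Cauchy--Schwarz and~\eqref{eq:Q}, $\|\Gamma_i\|\le C(1+\|u^{(i)}\|)^2\prec1$. So $S\Gamma_iM^{(i)}$ has Frobenius norm $O_\prec(\sqrt n)$, and it is independent of $(a_j)_{j\in R}$. By~\eqref{eq:rule1},
\[
a_l^\top S\Gamma_iM^{(i)}a_j=1_{\{j=l\}}\tr(S\Gamma_iM^{(i)})+O_\prec(\sqrt n).
\]
Using Cauchy--Schwarz and~\eqref{eq:Q} once more, and then~\eqref{eq:xi} and Lemma~\ref{lem:equiv},
\[
\tr(S\Gamma_iM^{(i)})=\E_i[\xi_i^2\,a_i^\top M^{(i)}Sa_i]=\E_i[\xi_i^2]\tr(SM^{(i)})+O_\prec(\sqrt n)=n\sigma_i^2+O_\prec(\sqrt n),
\]
where $\sigma_i^2:=V(1-2m_i^\top\theta+\|\theta\|^2+\sigma^2)$ is deterministic and bounded. Since $\partial_{ll}f(X^{(i)})\approx\partial_{ll}f(X)$, the expression~\eqref{eq:step3} is $\approx\sigma_i^2\sin\phi\ \partial_{ll}f(X)$.

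\emph{Step 3: integration.} We have $\frac1n\sum_{i\in B}\sigma_i^2=V(\rho+\sigma^2)+O(1/n)=\sigma^2+O(1/n)$. Combining this with \eqref{eq:deriv}--\eqref{eq:step3} gives
\[
|\Psi'(\phi)|\le Cn^{-1/9}\Psi(\phi)+O(n^{-D})
\]
uniformly in $\phi$. Gr\"onwall's inequality completes the proof.
\end{proof}

We now pass from leave-one-out margins to support vectors. Let $N_L(t):=\#\{i:L_i\ge t\}$.

\begin{lemma}\label{lem:sandwich}
For fixed $k$, the following implications hold w.o.p.:
\[
N_L(1-\delta/4)\le k\quad\Longrightarrow\quad N\le k\quad\Longrightarrow\quad N_L(1+\delta/4)\le k .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:stable}, w.o.p.\ $G$ is non-singular and $|a_i^\top u_{R^c\setminus i}-L_i|<\delta/4$ whenever $|R|\le k$ and $i\notin R$. Given $J\subseteq[n]$, maximize the objective in~\eqref{eq:dual} under only the constraints $\alpha_i\ge0$ for $i\in J$. Let $R:=\{i\in J:\alpha_i=0\}$. By stationarity, the restriction of $\alpha$ to $R^c$ is $G_{R^c}^{-1}\one$. So by~\eqref{eq:update}, $\alpha_i$ has the sign of $1-a_i^\top u_{R^c\setminus i}$ for $i\notin R$.

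Take $J=\{i:L_i\ge1-\delta/4\}$ and suppose $|J|\le k$. Then $\alpha_i>0$ for all $i\notin J$. So $\alpha$ solves~\eqref{eq:dual}, and $N=|R|\le k$. Next take $J=[n]$ and suppose $N=|R|\le k$. Then $L_i<1+\delta/4$ for all $i\notin R$.
\end{proof}

To finish, let $\chi_1,\dots,\chi_n$ be independent variables with distribution function $\psi$, independent of everything else. Define
\[
N^*(t):=\#\{i:L_i+\eta\chi_i\ge t\},\qquad\tilde N^*(t):=\#\{i:a_i^\top\theta+\sigma g_i+\eta\chi_i\ge t\}.
\]
Note that $\Pr(x+\eta\chi_i\ge t)=\psi((x-t)/\eta)$. Summing Lemma~\ref{lem:compare} over $R$ therefore gives, for every fixed $r$ and $D$,
\begin{equation}\label{eq:moments}
\E\binom{N^*(t)}r=(1+o(1))\,\E\binom{\tilde N^*(t)}r+O(n^{-D}).
\end{equation}
The count $\tilde N^*$ is a sum of independent indicators, so $\E\binom{\tilde N^*}r\le(\mu^*)^r/r!$ with $\mu^*:=\E\tilde N^*$.

We claim that $\Pr(N^*\le k)-\Pr(\tilde N^*\le k)\to0$ along any sequence of models and levels $t$. By passing to subsequences, we may assume that $\mu^*\to\infty$ or that $\mu^*$ is bounded. In the first case, \eqref{eq:moments} with $r=1,2$ shows that both counts have mean $(1+o(1))\mu^*$ and variance $o((\mu^*)^2)$, so both probabilities tend to zero. In the second case, use the expansion
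\[
\Pr(Y>k)=\sum_{r>k}(-1)^{r-k-1}\binom{r-1}{k}\E\binom Yr
\]
for $Y=N^*$ and $Y=\tilde N^*$. By the Bonferroni inequalities, dropping the terms from index $r$ onward causes an error of at most $(2\mu^*)^r/r!+o(1)$. The retained terms agree up to $o(1)$ by~\eqref{eq:moments}. Letting $r\to\infty$ proves the claim.

W.o.p., $\max_i\eta|\chi_i|\le\delta/4$. With Lemma~\ref{lem:sandwich} and the claim, this gives
\[
\Pr(N\le k)\ge\Pr\big(N^*(1-\delta/2)\le k\big)-o(1)\ge\Pr\big(\tilde N(1-\delta)\le k\big)-o(1).
\]
The upper bound follows in the same way from $N^*(1+\delta/2)$. Finally, $\Pr(N\ge1)\le\E N^*(1-\delta/2)+O(n^{-D})$, and~\eqref{eq:moments} with $r=1$ gives the last assertion of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

Suppose first that $\ds\ge C_0n$. Then $\tilde N(t)$ is binomial with success probability $\Phi(-t/\sigma)$, where $\sigma^{-2}=\ds/n-1$. If $\sigma^{-2}\le4\log n$, then $\Phi(-(1\pm\delta)/\sigma)=(1+o(1))\Phi(-1/\sigma)$. Otherwise all three probabilities are $o(1/n)$. Since $(1-p)^n=e^{-np}+o(1)$ uniformly in $p\in[0,1]$, Theorem~\ref{thm:main} gives the result.

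It remains to show that $\Pr(N=0)\to0$ under (ii) when $\ds<C_0n$. Now $A$ has independent, centered, sub-Gaussian entries of unit variance. Let $u:=u_{[n]}$, without truncation. At least $n/2$ of the examples share a label. Let $\mathcal I$ be the set of their indices, and let $a_0$ be an independent copy of $a_i$, $i\in\mathcal I$. Put $\pi(u):=\Pr(a_0^\top u>1\mid A)$.

\begin{lemma}\label{lem:sampling}
$\E[1_{\{N=0\}}\pi(u)]\le2/n$.
\end{lemma}

\begin{proof}
Consider all $n+1$ examples. For $i\in\mathcal I\cup\{0\}$, let $\mathcal E_i$ be the event that proliferation holds for the $n$ examples other than $i$, and that their SVM solution satisfies the $i$th constraint strictly. On $\mathcal E_i$, this solution is also the unique SVM solution for all $n+1$ examples, and $i$ is its only slack constraint. So the events $\mathcal E_i$ are disjoint. They have equal probability by exchangeability, and $\Pr(\mathcal E_0)=\E[1_{\{N=0\}}\pi(u)]$.
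\end{proof}

To bound $\pi(u)$ from below, we show that $u$ is far from every sparse vector. For a set $J$ of coordinates, write $u[J]$ for the corresponding subvector and $A[J]$ for the corresponding columns.

\begin{lemma}\label{lem:spread}
Suppose $\ds<C_0n$. There is $\eps_0>0$, depending only on $v$ and $C_0$, such that the following holds with probability $1-o(1)$ for every fixed $\ell$. If $G$ is non-singular, then $\|u[J^c]\|\ge\eps_0$ for all $J$ with $|J|\le\ell$.
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ do not depend on $\ell$ or $\eps_0$. Order the $\lambda_j$ decreasingly. Let $k':=\lceil n/(4C_0)\rceil$ and $k:=\lceil C_1n\rceil$, where $C_1$ is large in terms of $v$. If $d<k$, append independent Gaussian columns with $\lambda_j=0$; this changes neither $G$ nor $\ds$, and it pads $u$ with zeros. Let $\tau:=\sum_{j>k}\lambda_j$, and let $G'$ be the contribution of the columns $j>k$ to $G$.

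With probability $1-o(1)$, the following hold for all $J\subseteq[k]$ with $|J|\le\ell$:
\begin{enumerate}
\item[(F1)] $\sqrt n\,\|h\|\le\|A[[k]\setminus J]^\top h\|\le C\sqrt n\,\|h\|$ for all $h\in\R^n$.
\item[(F2)] $\|G'-\tau I\|\le C(\sqrt{n\lambda_k\tau}+n\lambda_k)$.
\item[(F3)] The distance from $\one$ to the column span of $A[J]$ is at least $\sqrt n/2$.
\item[(F4)] $\|A[[k']\setminus J]^\top h\|\ge\frac12\sqrt{k'}\,\|h\|$ for all $h$ in the span of $\one$ and the columns of $A[J]$.
\end{enumerate}
Each follows from Lemma~\ref{lem:matrix} and a union bound over the polynomially many sets $J$. For (F1) and (F2), apply the lemma to the columns, using $\sum_{j>k}\lambda_j^2\le\lambda_k\tau$. For (F3), apply it to the rows of $A[J]$ to get $A[J]^\top A[J]\succeq(n/2)I$. The first $k$ column sums of $A$ are at most $n^{3/4}$ in absolute value with probability $1-o(1)$, so the projection of $\one$ onto the span has squared norm at most $2\ell\sqrt n$. For (F4), condition on $A[J]$, and apply the lemma to the projections of the other columns onto the given subspace, whose dimension is at most $\ell+1$.

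Suppose that (F1)--(F4) hold, that $G$ is non-singular, and that $\|u[J_0^c]\|<\eps_0$ for some $J_0$ with $|J_0|\le\ell$. Put $J:=J_0\cap[k]$, $\alpha:=G^{-1}\one$, and $h:=\one-A[J]u[J]$. Recall that $u=\Lambda A^\top\alpha$ and $Au=\one$. By (F3), $\|h\|\ge\sqrt n/2$. By (F1),
\begin{equation}\label{eq:tail}
\|G'\alpha-h\|=\big\|A[[k]\setminus J]\,u[[k]\setminus J]\big\|\le C\eps_0\|h\| .
\end{equation}
For small $\eps_0$, this gives $\|G'\alpha\|\ge\sqrt n/4$. By (F2), $\tau+n\lambda_k>0$ and $\|\alpha\|\ge c\sqrt n/(\tau+n\lambda_k)$. By (F1) again,
\[
\eps_0>\|u[[k]\setminus J]\|\ge\lambda_k\sqrt n\,\|\alpha\|\ge\frac{c\,n\lambda_k}{\tau+n\lambda_k}.
\]
So $n\lambda_k\le C\eps_0\tau$, and in particular $\tau>0$. Then (F2) gives $\|G'-\tau I\|\le C\sqrt{\eps_0}\,\tau$, and~\eqref{eq:tail} gives $\|\tau\alpha-h\|\le C\sqrt{\eps_0}\,\|h\|$. By (F4) and (F1),
\[
\eps_0>\lambda_{k'}\big\|A[[k']\setminus J]^\top\alpha\big\|\ge\frac{\lambda_{k'}}\tau\Big(\tfrac12\sqrt{k'}-C\sqrt{\eps_0n}\Big)\|h\|\ge\frac{c\,n\lambda_{k'}}\tau .
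\]
On the other hand, $n\ge\sum_{j>k}s_j\ge\tau/(\lambda_k+\kappa)$, so $\kappa\ge\tau/(2n)$. Hence $s_{k'}\le\lambda_{k'}/\kappa\le C\eps_0$, and
\[
\frac n{\ds}=\frac1n\sum_js_j^2\le\frac{k'}n+s_{k'}\le\frac1{2C_0}+C\eps_0 .
\]
For small $\eps_0$, this contradicts $\ds<C_0n$.
\end{proof}

Suppose that $u$ satisfies the conclusion of Lemma~\ref{lem:spread}. Rank the coordinates by decreasing $|u_j|$, and deal them cyclically into $\ell$ blocks. The $i$th entry of any block is at least as large in absolute value as each entry of rank $i\ell+1,\dots,(i+1)\ell$. So every block has squared norm at least $\eps_0^2/\ell$.

Given $A$, the contributions of the blocks to $a_0^\top u$ are independent and centered. By~\eqref{eq:Q} and Lemma~\ref{lem:pz}, each is at least $c\eps_0/\sqrt\ell$ with probability at least $c$, where $c>0$ depends only on $v$. Fix $\ell>(c\eps_0)^{-2}$. Then $\pi(u)\ge c^\ell$, and Lemma~\ref{lem:sampling} gives
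\[
\Pr(N=0)\le2c^{-\ell}/n+o(1)\to0 .
\]
This completes the proof of Theorem~\ref{thm:fixed}. \qed

\subsection{Proofs of the corollaries}\label{sec:cor}

We first verify~\eqref{eq:dims}. Both $s_j$ and $\lambda_j/s_j=\lambda_j+\kappa$ increase with $\lambda_j$. Chebyshev's association inequality with weights $s_j$ therefore gives
\[
\frac{\sum s_j^2}{\sum s_j}\le\frac{\sum s_j\lambda_j}{\sum\lambda_j}\qquad\text{and}\qquad\frac{\sum s_j\lambda_j}{\sum s_j}\le\frac{\sum\lambda_j^2}{\sum\lambda_j}.
\]
Together these yield $\ds\ge d_2$, and $d_2\ge d_\infty$ is immediate. Summing $s_j\ge\lambda_j\|S\|/\|\lambda\|_\infty$ over $j$ gives $n\ge\|S\|d_\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
(a) A union bound over the two values of $y_i$ gives
\[
\mu(t)\le2n\exp\Big(-\frac{t^2}{2(v\|\theta\|^2+\sigma^2)}\Big)\qquad(t>0).
\]
The hypothesis implies $\ds\ge2n\log n$ and $v\|\theta\|^2+\sigma^2\le(1-\eps)/(2\log n-1)$. So $\mu(1-\delta)=O(n^{-\eps})$, and Theorem~\ref{thm:main} applies. The second condition implies the first by~\eqref{eq:dims}.

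(b) The first claim is (a) with $v=1$ and $\|m\|^2\le2/\pi$. For the second, if $\ds<C_0n$, take fixed labels and use Theorem~\ref{thm:fixed}. Otherwise, let $\lambda_1$ be the largest eigenvalue and take $y_i=\operatorname{sign}(z_{i,1})$. Then $y_iz_i^\top\theta=\sqrt{2/\pi}\,s_1|z_{i,1}|$, so
\[
\mu(t)\ge n\Phi(-t/\varsigma),\qquad\text{where }\varsigma^2:=\tfrac2\pi s_1^2+\sigma^2 .
\]
Suppose that $2\varsigma^2\log n\le1+\eps/2$ along a subsequence. Then $s_1\to0$, so $s_j=(1+o(1))\lambda_j/\kappa$ uniformly in $j$. It follows that $s_1\sim n/d_\infty$, $\ds\sim d_2$, $\rho\to1$ and $n/\ds\le s_1\to0$. Hence $2\varsigma^2\log n\sim\Delta\ge1+\eps$, a contradiction. So $2\varsigma^2\log n>1+\eps/2$ for large $n$, and $\mu(1+\delta)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
We have $\frac1n\sum_i\E(1-a_i^\top\theta)^2=\rho$. By Minkowski's inequality, $\frac1n\sum_i\E(1+\delta-a_i^\top\theta)^2\le(\sqrt\rho+\delta)^2$. The function $x\mapsto\Phi(-\sqrt x)$ is convex and decreasing, so Jensen's inequality gives
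\[
\mu(1+\delta)\ge n\Phi\Big(-\frac{\sqrt\rho+\delta}\sigma\Big)\ge n\Phi\Big(-(1+n^{-1/20})\sqrt{\ds/n-1}\Big)\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Let $V=n/\ds$. In both cases $\theta=Vm$, so $\sigma^{-2}=1/V-1+2\|m\|^2+O(V)$. Put $w:=(1\pm\delta)/\sigma$. The Gaussian tail asymptotics give $n\Phi(-w)=e^{-x-\|m\|^2}+o(1)$, and also $V/\sigma=(1+o(1))/w$. With $Y_i:=a_i^\top m$, the $i$th indicator in $\tilde N(1\pm\delta)$ has mean
\[
p_i=\E\,\Phi(-w+VY_i/\sigma).
\]
As $w\to\infty$, the ratio $\Phi(-w+h/w)/\Phi(-w)$ tends to $e^h$ locally uniformly in $h$. For large $w$ it is at most $e^{2|h|}$, by log-concavity of $\Phi$. The $Y_i$ are either zero or uniformly sub-Gaussian in absolute value. So $np_i=e^{-x-\|m\|^2}\E e^{Y_i}+o(1)$ uniformly in $i$.

Thus $\sum_ip_i=\omega e^{-x}+o(1)$ and $\sum_ip_i^2\to0$. By Le Cam's inequality, both $\tilde N(1-\delta)$ and $\tilde N(1+\delta)$ are within $o(1)$ in total variation of the Poisson law with mean $\omega e^{-x}$. Theorem~\ref{thm:main} completes the proof.
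\end{proof}

\appendix

\section{Non-asymptotic version of Corollary~\ref{cor:suff}}\label{app:nonasymp}

A small change to the argument of~\cite{HMX} gives the correct scales with exponential tails.

\begin{proposition}
For sub-Gaussian features and any label model, there are $c,C>0$ depending only on $v$ such that
\[
\Pr(N\ge1)\le Cn\exp\Big(-c\min\Big\{\frac{d_2}n,\ \frac{d_\infty^2}{n^2},\ \frac{d_\infty}{\sqrt n}\Big\}\Big).
\]
\end{proposition}

When $d_\infty\ge n$, each term in the minimum is at least $d_\infty/n$, which is the exponent in~\cite[Theorem 1]{HMX}.

\begin{proof}
We may assume that $d_\infty/n$ exceeds a large constant, as the bound is otherwise trivial. Let $t:=n+d_\infty/\sqrt n$, and apply Lemma~\ref{lem:matrix} to the columns of the matrix with rows $z_i^\top$, with weights $\lambda_j$ and then $\lambda_j^2$. Signs of rows do not affect eigenvalues. So, outside an event of probability $2e^{-cd_\infty}+2e^{-t}$,
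\[
G\succeq\tfrac12\|\lambda\|_1I\qquad\text{and}\qquad\|A\Lambda^2A^\top\|\le C\big(\|\lambda\|_2^2+t\|\lambda\|_\infty^2\big).
\]
These bounds pass to principal submatrices. Hence, for every $i$,
\[
\|u_{[n]\setminus i}\|^2\le\frac{4n\|A\Lambda^2A^\top\|}{\|\lambda\|_1^2}\le\beta:=C\Big(\frac n{d_2}+\frac{n^2}{d_\infty^2}+\frac{\sqrt n}{d_\infty}\Big).
\]
Since $u_{[n]\setminus i}$ is independent of $z_i$, we have $\Pr(L_i\ge1,\ \|u_{[n]\setminus i}\|^2\le\beta)\le2e^{-1/(2v\beta)}$. Lemma~\ref{lem:det} and a union bound finish the proof.
\end{proof}

\section{Probabilistic inequalities}

\begin{lemma}\label{lem:vc}
Let $X_1,\dots,X_n$ be independent, and let $\mathcal C$ be a pointwise measurable class of sets with VC dimension at most $k$, where $k\ge1$. For a universal constant $C$ and all $t>0$, with probability at least $1-e^{-2t^2/n}$,
\[
\sup_{U\in\mathcal C}\Big|\sum_{i=1}^n\big(1_{\{X_i\in U\}}-\Pr(X_i\in U)\big)\Big|\le C\sqrt{kn}+t .
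\]
\end{lemma}

\begin{proof}
The expected supremum is at most $C\sqrt{kn}$ by~\cite[Theorem 8.3.23]{Ver}. That proof, by symmetrization and chaining, uses only independence. The bounded differences inequality gives the tail bound.
\end{proof}

\begin{lemma}[{\cite[Appendix B]{HMX}}]\label{lem:matrix}
Let $b_j\in\R^k$ be finitely many independent centered vectors with $\E b_jb_j^\top=I$ and $\E e^{h^\top b_j}\le e^{v\|h\|^2/2}$ for all $h$. Let $w_j\ge0$ be weights, not all zero. For a universal constant $c>0$ and all $t>0$,
\[
\Pr\Big(\Big\|\sum_jw_jb_jb_j^\top-\|w\|_1I\Big\|\ge t\Big)\le2\cdot9^k\exp\Big(-c\min\Big\{\frac{t^2}{v^2\|w\|_2^2},\ \frac t{v\|w\|_\infty}\Big\}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:pz}
If $\E X=0$, $\E X^2=1$ and $\E X^4\le\beta$, then $\Pr\big(X\ge1/(4\sqrt\beta)\big)\ge1/(16\beta)$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\E|X|\ge\beta^{-1/2}$, so the positive part satisfies $\E X_+\ge1/(2\sqrt\beta)$. Apply the Paley--Zygmund inequality to $X_+$.
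\end{proof}

\end{document}
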